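\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Height}{\mathrm{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and homogeneity]{On the regularity and homogeneity degrees of a finite structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a structure on $t$ points whose relations have arity at most $\ell$. We call $M$ \emph{$m$-regular} if the number of one-point extensions of each kind, over a tuple of length at most $m$, depends only on the isomorphism type of that tuple. Cameron and Gol'fand showed that a finite graph is homogeneous as soon as it is $5$-regular in this sense.

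We determine how much regularity is needed in general. If $M$ is $m$-regular with $m=(\ell-1)(\lfloor\log_2 t\rfloor+1)$, then $M$ is homogeneous. For each $\ell$, this value of $m$ is the least possible for almost all $t$.

We also consider the point homogeneity degree of a convex polytope, introduced by Berestovskii and Nikonorov. We show that every positive integer $m$ occurs as a degree, and does so in each dimension $n\geq 2(m+1)^2$. The largest finite degree of a polytope with at most $t$ vertices is $\log_2 t-O(\log\log t)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

This paper is concerned with the amount of local regularity that forces a finite structure to be homogeneous. A structure is \emph{homogeneous} if every isomorphism between two of its finite substructures extends to an automorphism. Regularity, which is defined below, is a counting condition that makes no reference to automorphisms.

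For graphs the answer is a theorem of Cameron \cite{cam80}, obtained independently by Gol'fand; see also \cite[Theorem~2.2]{cam26}.

\begin{thm}\label{t: cameron}
A finite graph that is $5$-tuple regular is homogeneous.
\end{thm}

Heinrich, Schneider and Schweitzer \cite{hss} extended Theorem~\ref{t: cameron} to vertex-coloured graphs. They point out that the available arguments all pass through a classification of the graphs involved, and they raise the problem of understanding when high regularity implies high symmetry. We solve this problem, in terms of the number of points, for arbitrary finite relational structures.

There is a geometric form of the problem. Berestovskii and Nikonorov \cite{bn} proposed the classification of the convex polytopes whose vertex sets are $m$-point homogeneous. They call the largest such $m$ the \emph{point homogeneity degree} of the polytope. For instance, the dodecahedron has degree $2$, while the icosahedron has infinite degree. Countably infinite graphs of every finite degree were constructed by Droste and Macpherson \cite{dm}, and the corresponding question for length spaces is discussed by Lebedeva and Petrunin \cite{lp}. To our knowledge it was not known whether the finite degrees of polytopes, or of finite metric spaces, are bounded as they are for finite graphs. We show that they are not.

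\subsection{Definition of the degrees}

Throughout, $\ell\geq 2$ is an integer and $\log$ means $\log_2$. A \emph{structure of arity $\ell$} is a finite set $M$ equipped with any number of named relations, each of arity at most $\ell$. We write $t=|M|$. A finite metric space is regarded as a structure of arity $2$, with one relation for each distance.

The \emph{type} $\tp(A)$ of a tuple $A=(a_1,\dots,a_k)$ records which equalities and which relations hold among its entries. For a set $I$ of indices, $A_I$ denotes the corresponding subtuple.

We say that $M$ is \emph{$m$-homogeneous} if any two tuples of length at most $m$ with the same type lie in the same orbit of $\Aut(M)$. For a metric space this is $m$-point homogeneity.

We say that $M$ is \emph{$m$-regular} if, whenever $A$ and $B$ are tuples of length at most $m$ with the same type,
\[
|\{y\in M \mid \tp(A,y)=\tau\}|=|\{y\in M\mid \tp(B,y)=\tau\}|\qquad\text{for every type }\tau .
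\]
For graphs this is the property known as $m$-tuple regularity, or $m$-isoregularity.

The \emph{homogeneity degree} $\hd(M)$ is the supremum of those $m$ for which $M$ is $m$-homogeneous. The \emph{regularity degree} $\rd(M)$ is defined in the same way. The degrees of a polytope are those of its vertex set. Since automorphisms preserve types,
\begin{equation}\label{e: hd rd}
\hd(M)\leq \rd(M).
\end{equation}
Both degrees are infinite if $M$ is homogeneous, and both are finite otherwise (Lemma~\ref{l: extension}).

One general bound is available from permutation group theory. The \emph{height} $\Height(G)$ of a permutation group $G$ is the largest size of a set whose pointwise stabilizer differs from that of each of its proper subsets. Gill, Lod\`a and Spiga \cite[Lemma~2.1]{gls} show that the orbits of $G$ on tuples are determined by its orbits on subtuples of length $\Height(G)+1$. So, if $M$ is not homogeneous,
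\begin{equation}\label{e: height}
\hd(M)\leq \Height(\Aut(M)).
\end{equation}
Using the classification of finite simple groups, they prove that $\Height(G)<9\log t$ for primitive groups $G$ of degree $t$ other than the large-base groups. Kelsey and Roney-Dougal \cite{krd} reduced the constant to $5$. In general, however, the height can be linear in $t$, and \eqref{e: height} says nothing about $\rd(M)$.

\subsection{Main results}

Our first theorem gives the least size of an $m$-regular structure that is not homogeneous, up to an additive error of $m+1$. It makes no assumption on the automorphism group or on the number of relations.

\begin{thm}\label{t: main}
Let $\ell\geq 2$ and $m\geq 1$, and put $s=\lfloor m/(\ell-1)\rfloor$.
\begin{enumerate}
\item If a structure of arity $\ell$ on $t$ points is $m$-regular but not homogeneous, then
\[
t\geq 2^s+m+1.
\]
\item There is a structure $M$ of arity $\ell$ on $2^s+2m+2$ points with $\hd(M)=\rd(M)=m$.
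\end{enumerate}
\end{thm}

This determines the threshold for homogeneity exactly, except when $t$ lies in a short interval beginning at a power of $2$.

\begin{cor}\label{c: threshold}
Let $j=\lfloor\log t\rfloor$. Every $(\ell-1)(j+1)$-regular structure of arity $\ell$ on $t$ points is homogeneous. If $t\geq 2^j+2(\ell-1)(j+1)$, then $(\ell-1)(j+1)$ cannot be replaced by a smaller number, even if regularity is strengthened to homogeneity of the same order.
\end{cor}

The structures in Theorem~\ref{t: main}(2) have several kinds of points, and their relations need not be symmetric. A $1$-point homogeneous metric space has neither feature. Our second theorem shows that nearly the same behaviour occurs for metric spaces, and indeed for polytopes.

\begin{thm}\label{t: polytope}
Let $m\geq 1$.
\begin{enumerate}
\item There is a convex polytope $P$ with $\hd(P)=\rd(P)=m$, of dimension at most $2(m+1)^2$ and with fewer than $(m+1)2^{m+2}$ vertices.
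\item For every $n\geq 2(m+1)^2$ there is an $n$-dimensional convex polytope of homogeneity degree $m$.
\item There is a convex polytope with fewer than $(m+1)2^{m+3}$ vertices that is $m$-regular but not vertex-transitive.
\end{enumerate}
\end{thm}

Part (3) shows that, a little below the threshold of Corollary~\ref{c: threshold}, regularity does not even imply transitivity. Combining the two theorems gives the following.

\begin{cor}\label{c: metric}
Let $t\geq 64$, and let $\Delta(t)$ be the largest finite homogeneity degree of a metric space with at most $t$ points. Then
\[
\log t-\log\log t-3<\Delta(t)<\log t .
\]
The same bounds hold for convex polytopes with at most $t$ vertices.
\end{cor}

We have not determined whether the term $\log\log t$ is necessary. In terms of the dimension our results are further from being sharp. Berestovskii and Nikonorov \cite{bn} proved that a finite homogeneity degree in $\R^n$ is at most $n-1$, and we check in Lemma~\ref{l: dimension} that the same holds for the regularity degree. Theorem~\ref{t: polytope} provides examples of degree $\lfloor\sqrt{n/2}\rfloor-1$ for $n\geq 8$. We expect the examples to be of the right order, but we have no proof.

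\begin{conj}\label{conj: sqrt}
There is an absolute constant $C$ such that every finite subset of $\R^n$ that is $\lceil C\sqrt n\rceil$-point homogeneous is homogeneous.
\end{conj}

\subsection{Structure of the paper}

Three preliminary lemmas are collected in \S\ref{s: lemmas}. The main one is a form of the Frankl--Pach bound for null designs \cite{fp}. Theorem~\ref{t: main} and Corollary~\ref{c: threshold} are proved in \S\ref{s: arity}.

In \S\ref{s: colourings} we construct symmetric colourings with prescribed degrees. Both there and in \S\ref{s: arity}, the examples are built from the parity gadget of Cai, F\"urer and Immerman \cite{cfi}. Evdokimov and Ponomarenko \cite{ep} used that gadget to obtain non-Schurian coherent configurations that are highly closed. Our requirements are different: the orbits on $m$-tuples must be determined by the colours of pairs alone, and every colour must be symmetric.

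The colourings are realized by polytopes in \S\ref{s: polytopes}, where the proofs of Theorem~\ref{t: polytope} and Corollary~\ref{c: metric} are completed. None of the proofs uses the classification of finite simple groups.

\section{Some background lemmas}\label{s: lemmas}

We begin with the usual criterion for homogeneity.

\begin{lem}\label{l: extension}
Suppose that $M$ is not homogeneous. Then there are tuples $A$ and $B$ with distinct entries and the same type, and a point $y_0$ not in $A$, such that no $y\in M$ satisfies $\tp(B,y)=\tp(A,y_0)$. In particular $\rd(M)$ is less than the length of $A$.
\end{lem}

\begin{proof}
Otherwise every isomorphism between substructures extends to any one further point. As $M$ is finite, repeated extension ends with an automorphism.
\end{proof}

The next lemma is due, for set systems, to Frankl and Pach \cite{fp}. A \emph{word} is an element of a product $W=\prod_{i\in\mathcal I}W_i$ of finitely many finite sets. We say that a function $\nu\colon W\to\mathbb Z$ is \emph{$s$-balanced} if its sum is zero over every subset of $W$ obtained by prescribing the values of at most $s$ coordinates.

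\begin{lem}\label{l: balanced}
A non-zero $s$-balanced function is non-zero on at least $2^{s+1}$ words.
\end{lem}

\begin{proof}
Let $U_0$ be the support of $\nu$, and suppose that $0<|U_0|<2^{s+1}$. Given $U_i$ with $|U_i|\geq 2$, choose a coordinate that is not constant on $U_i$, and a value that it takes on at least one and at most half of the words of $U_i$. Let $U_{i+1}$ be the set of words of $U_i$ with this value.

After at most $s$ steps a single word $w$ remains. The sum of $\nu$ over all words with the prescribed values is then $\nu(w)\neq 0$, a contradiction.
\end{proof}

Finally, we need small Cayley graphs of elementary abelian $2$-groups with any given valency and with optimal connectivity. For $T=\F^r$ and $S\subseteq T\setminus\{0\}$, the Cayley graph has vertex set $T$ and edges $\{u,u+s\}$, for $u\in T$ and $s\in S$.

\begin{lem}\label{l: cayley}
Let $D\geq 2$, and let $h$ be the power of $2$ with $h/2<D\leq h$. Let $T=\F^r$ have order $2h$. Then there is a set $S\subseteq T\setminus\{0\}$ of size $D$ whose Cayley graph remains connected when any set of at most $D-1$ vertices is deleted.
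\end{lem}

\begin{proof}
Choose subgroups $H_0<H<T$, each of index $2$ in the next, and let
\[
S=(H\setminus H_0)\cup S',\qquad\text{where } S'\subseteq T\setminus H \text{ and } |S'|=D-h/2\geq 1 .
\]
Each of the two cosets of $H$ induces a complete bipartite graph $K_{h/2,h/2}$. This graph stays connected when fewer than $h/2$ of its vertices are deleted.

Let $X\subseteq T$ with $|X|\leq D-1$. Label the cosets $C_0$ and $C_1$ so that the sets $X_i=X\cap C_i$ satisfy $|X_0|\leq|X_1|$. Then $|X_0|<h/2$, so $C_0\setminus X_0$ is non-empty and connected.

If $|X_1|<h/2$, then $C_1\setminus X_1$ is connected too. An element of $S'$ defines a matching of $h>|X|$ edges between $C_0$ and $C_1$, and one of these edges avoids $X$.

If $|X_1|\geq h/2$, then $|X_0|\leq D-1-h/2<|S'|$. So every vertex of $C_1$ has a neighbour in $C_0\setminus X_0$.
\end{proof}

\section{Structures of arity \texorpdfstring{$\ell$}{l}}\label{s: arity}

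In this section we prove Theorem~\ref{t: main}. We fix $\ell\geq 2$ and $m\geq 1$, and put $s=\lfloor m/(\ell-1)\rfloor$.

\subsection{The lower bound}

\begin{prop}\label{p: lower}
If a structure $M$ of arity $\ell$ is $m$-regular but not homogeneous, then $|M|\geq 2^s+m+1$.
\end{prop}

\begin{proof}
Let $A=(a_1,\dots,a_k)$, $B=(b_1,\dots,b_k)$ and $y_0$ be as in Lemma~\ref{l: extension}, so that $k\geq m+1$. Let $\mathcal I$ be the set of subsets of $\{1,\dots,k\}$ of size at most $\ell-1$. To each $y\in M$ we attach the two words
\[
w_A(y)=\bigl(\tp(A_I,y)\bigr)_{I\in\mathcal I},\qquad
w_B(y)=\bigl(\tp(B_I,y)\bigr)_{I\in\mathcal I}.
\]
An instance of a relation, or of equality, that involves $y$ involves at most $\ell-1$ other entries. Since $\tp(A)=\tp(B)$, it follows that
\begin{equation}\label{e: words}
w_A(y)=w_B(y')\quad\Longleftrightarrow\quad \tp(A,y)=\tp(B,y').
\end{equation}
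Now define
\[
\nu(w)=|\{y\in M\mid w_A(y)=w\}|-|\{y\in M\mid w_B(y)=w\}|.
\]
By \eqref{e: words} and the choice of $y_0$, we have $\nu(w_A(y_0))>0$.

We claim that $\nu$ is $s$-balanced. Prescribe values for at most $s$ coordinates $I\in\mathcal I$, and let $J$ be the union of these sets $I$. Then $|J|\leq s(\ell-1)\leq m$. Whether $w_A(y)$ has the prescribed values depends only on $\tp(A_J,y)$, and whether $w_B(y)$ has them depends in the same way on $\tp(B_J,y)$. As $M$ is $m$-regular and $\tp(A_J)=\tp(B_J)$, the two conditions are satisfied by equally many points $y$. This proves the claim.

By Lemma~\ref{l: balanced}, the support of $\nu$ has size at least $2^{s+1}$. On the other hand $w_A(a_i)=w_B(b_i)$ for each $i$, so these contributions to $\nu$ cancel. Every word in the support is therefore of the form $w_A(y)$ with $y$ not in $A$, or $w_B(y)$ with $y$ not in $B$. Hence $2(|M|-k)\geq 2^{s+1}$, and so $|M|\geq 2^s+k\geq 2^s+m+1$.
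\end{proof}

\subsection{The examples}

\begin{prop}\label{p: examples}
There is a structure of arity $\ell$ on $2^s+2m+2$ points that is $m$-homogeneous but not $(m+1)$-regular.
\end{prop}

\begin{proof}
Since $s+1\leq m+1\leq(\ell-1)(s+1)$, we can partition $\{1,\dots,m+1\}$ into non-empty sets $J_0,\dots,J_s$, each of size at most $\ell-1$. Let
\[
Y=\{(y_0,\dots,y_s)\in\F^{s+1}\mid y_0+\dots+y_s=0\}.
\]
Let $M$ be the disjoint union of $Y$ and of $m+1$ pairs $P_j=\{p_j^0,p_j^1\}$, where the superscripts lie in $\F$. Thus $|M|=2^s+2m+2$. The relations of $M$ are as follows:
\begin{itemize}
\item each $P_j$ is a unary relation;
\item for each $d\in Y$, there is a binary relation consisting of the pairs $(y,y+d)$ with $y\in Y$;
\item for each $i\in\{0,\dots,s\}$, there is a relation $R_i$ of arity $|J_i|+1\leq\ell$, consisting of the tuples $\bigl(y,(p_j^{\varepsilon_j})_{j\in J_i}\bigr)$ with $y\in Y$ and $y_i=\sum_{j\in J_i}\varepsilon_j$.
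\end{itemize}
For $z\in\F^{m+1}$, let $\sigma(z)\in\F^{s+1}$ have coordinates $\sigma(z)_i=\sum_{j\in J_i}z_j$. If $z$ has even weight, then $\sigma(z)\in Y$, and the map
\[
g_z\colon\quad p_j^{\varepsilon}\mapsto p_j^{\varepsilon+z_j},\qquad y\mapsto y+\sigma(z)
\]
is an automorphism of $M$.

Let $\theta$ be an isomorphism between substructures of size at most $m$. Call an index $j$ \emph{used} if $P_j$ meets the domain of $\theta$. For each used $j$ there is a unique $z_j\in\F$ such that $\theta$ acts on its domain in $P_j$ by $p_j^\varepsilon\mapsto p_j^{\varepsilon+z_j}$. We choose the remaining $z_j$ so that $g_z$ extends $\theta$.

Suppose first that the domain of $\theta$ does not meet $Y$. At least one of the $m+1$ indices is unused, so we can give $z$ even weight.

Suppose next that the domain meets $Y$. The binary relations show that $\theta$ acts there as translation by a single element $d\in Y$. If every index in $J_i$ is used, then $\sum_{j\in J_i}z_j=d_i$, because $\theta$ preserves $R_i$ and its complement. If some index in $J_i$ is unused, we choose the missing values so that the same equation holds. Then $\sigma(z)=d$, and in particular $z$ has even weight.

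In both cases $g_z$ extends $\theta$, so $M$ is $m$-homogeneous.

Finally, the tuples
\[
A=(p_1^0,p_2^0,\dots,p_{m+1}^0),\qquad B=(p_1^1,p_2^0,\dots,p_{m+1}^0)
\]
have the same type. The point $0\in Y$ satisfies every $R_i$ with the relevant entries of $A$. A point that did the same with $B$ would be a vector of weight one, and $Y$ contains no such vector. So $M$ is not $(m+1)$-regular.
\end{proof}

Theorem~\ref{t: main} follows from Propositions~\ref{p: lower} and \ref{p: examples}, together with \eqref{e: hd rd}.

\begin{proof}[Proof of Corollary~\ref{c: threshold}]
For $m=(\ell-1)(j+1)$ we have $2^s=2^{j+1}>t$, so the first statement follows from Theorem~\ref{t: main}(1).

For $m=(\ell-1)(j+1)-1$ we have $s=j$. Theorem~\ref{t: main}(2) then gives an $m$-homogeneous structure on $2^j+2(\ell-1)(j+1)$ points that is not homogeneous. We bring the number of points up to $t$ by adding new points, each marked by a unary relation of its own. This does not alter the degrees.
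\end{proof}

\section{Symmetric colourings}\label{s: colourings}

Here we construct the colourings that underlie Theorem~\ref{t: polytope}. Fix $m\geq 1$ and put $D=m+1$. Let $h$, $T=\F^r$ and $S$ be given by Lemma~\ref{l: cayley}, and let $\Gamma$ be the Cayley graph, with edge set $E$. We note that
\begin{equation}\label{e: sizes}
|S|=D,\qquad D+2\leq |T|=2h<4D,\qquad |E|=hD .
\end{equation}

For a function $p\colon T\to\F$, define
\[
\Omega_p=\Bigl\{(u,a)\in T\times\F^S \Bigm| \sum_{s\in S}a_s=p(u)\Bigr\}.
\]
We say that the point $(u,a)$ lies \emph{over} the vertex $u$. There are $2^m$ points over each vertex, so
\begin{equation}\label{e: order}
|\Omega_p|=|T|\,2^m<(m+1)2^{m+2}.
\end{equation}

The \emph{colour} of a pair $x=(u,a)$, $y=(v,b)$ is
\[
c(x,y)=\begin{cases}
(0,\ a+b), & \text{if } u=v;\\
(s,\ a_s+b_s), & \text{if } u+v=s\in S;\\
(u+v,\ \ast), & \text{otherwise.}
\end{cases}
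\]
In other words, $c(x,y)$ records $u+v$, together with $a_s+b_s$ for those $s\in S$ such that $u+v\in\{0,s\}$. Since $T$ and $\F^S$ have exponent $2$, we have $c(x,y)=c(y,x)$. We regard $\Omega_p$ as a structure of arity $2$, with one relation for each colour.

Let $p_1$ be the function that is $1$ at $0\in T$ and is $0$ elsewhere. Let $\Omega^\ast$ be the disjoint union of $\Omega_0$ and $\Omega_{p_1}$, where all pairs with one point in each part receive a single new colour. Our aim in this section is the following.

\begin{prop}\label{p: colourings}
\leavevmode
\begin{enumerate}
\item The structure $\Omega_0$ is $m$-homogeneous but not $(m+1)$-regular.
\item The structure $\Omega^\ast$ is $m$-regular, but its automorphism group is intransitive.
\end{enumerate}
\end{prop}

We use two families of colour-preserving maps. First, for $w\in T$, the \emph{translation} $(u,a)\mapsto(u+w,a)$ is an isomorphism from $\Omega_p$ onto $\Omega_{p'}$, where $p'(u)=p(u+w)$.

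Second, let $z\colon E\to\F$. For $u\in T$, define $z_u\in\F^S$ and $\partial z(u)\in\F$ by
\[
(z_u)_s=z(\{u,u+s\}),\qquad \partial z(u)=\sum_{s\in S}(z_u)_s .
\]
We have $(z_u)_s=(z_v)_s$ whenever $u+v\in\{0,s\}$. Hence the map
\[
g_z\colon (u,a)\mapsto(u,a+z_u)
\]
is an isomorphism from $\Omega_p$ onto $\Omega_{p+\partial z}$. Each edge has two ends, so
\begin{equation}\label{e: handshake}
\sum_{u\in T}\partial z(u)=0 .
\end{equation}

\begin{lem}\label{l: transport}
Let $1\leq k\leq m$. Let $x_i=(u_i,a^i)\in\Omega_p$ and $y_i=(u_i,b^i)\in\Omega_{p'}$, for $1\leq i\leq k$, and suppose that $c(x_i,x_j)=c(y_i,y_j)$ for all $i,j$. Let $X=\{u_1,\dots,u_k\}$ and let $w\in T\setminus X$. Then there is $z\colon E\to\F$ such that
\[
g_z(x_i)=y_i\ \text{ for all } i,\qquad
\partial z(u)=p(u)+p'(u)\ \text{ for all } u\neq w .
\]
\end{lem}

\begin{proof}
Put $d^i=a^i+b^i$. The equality of colours says that $d^i=d^j$ if $u_i=u_j$, and that $d^i_s=d^j_s$ if $u_i+u_j=s\in S$. So we can define $z$ on the edges that meet $X$ in such a way that $z_{u_i}=d^i$ for all $i$. Then $g_z(x_i)=y_i$, and $\partial z=p+p'$ on $X$. For the moment, let $z$ be zero on the other edges.

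By Lemma~\ref{l: cayley}, the graph $\Gamma-X$ is connected. For each vertex $u\notin X\cup\{w\}$ with $\partial z(u)\neq p(u)+p'(u)$, add to $z$ the indicator function of a path from $u$ to $w$ in $\Gamma-X$. This changes $\partial z$ only at $u$ and $w$, and it does not affect the edges that meet $X$.
\end{proof}

Note that two tuples with the same colours have the same sums $u_i+u_j$. After a translation of the second tuple, corresponding entries therefore lie over the same vertex, as Lemma~\ref{l: transport} requires.

\begin{proof}[Proof of Proposition~\ref{p: colourings}]
(1) Take two tuples in $\Omega_0$ of length at most $m$ and with the same type. Translations are automorphisms of $\Omega_0$, so we may apply Lemma~\ref{l: transport} with $p=p'=0$. The resulting $z$ has $\partial z=0$ away from $w$, and hence also at $w$, by \eqref{e: handshake}. So $g_z$ is an automorphism of $\Omega_0$ that maps the first tuple to the second. Thus $\Omega_0$ is $m$-homogeneous.

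By \eqref{e: sizes}, there is a vertex $w\notin S\cup\{0\}$. Let $z$ be the indicator function of a path from $0$ to $w$ in $\Gamma$. Then $\partial z(0)=1$, and $\partial z(s)=0$ for all $s\in S$. So the points
\[
x_s=(s,0),\qquad y_s=g_z(x_s)=(s,z_s)\qquad(s\in S)
\]
all lie in $\Omega_0$. They form two tuples of length $m+1$ with the same type.

The point $o=(0,0)$ satisfies $c(o,x_s)=(s,0)$ for all $s\in S$. Suppose that a point $(v,b)\in\Omega_0$ has colour $(s,0)$ with $y_s$ for all $s\in S$. Then $v=0$, and $b_s=z(\{0,s\})$ for all $s$. This gives $\sum_s b_s=\partial z(0)=1$, a contradiction. So $\Omega_0$ is not $(m+1)$-regular.

(2) We first compare tuples $(x_i)$ in $\Omega_p$ and $(y_i)$ in $\Omega_{p'}$, where $p$ and $p'$ are arbitrary. Suppose that they have length at most $m$ and the same colours. We claim that each pattern of colours with respect to the tuple is realized by equally many points of $\Omega_p$ and of $\Omega_{p'}$.

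For empty tuples the claim says that $|\Omega_p|=|\Omega_{p'}|$, which holds by \eqref{e: order}. Otherwise, after a translation, we are in the situation of Lemma~\ref{l: transport}. Fix $v\in T$. Since $|T|\geq m+2$, we can choose $w\notin X\cup\{v\}$. The map $g_z$ given by the lemma preserves colours and sends each $x_i$ to $y_i$. It also restricts to a bijection from the points of $\Omega_p$ over $v$ to the points of $\Omega_{p'}$ over $v$. Summing over $v$ proves the claim.

Now take two tuples in $\Omega^\ast$ of length at most $m$ and with the same type. The new colour shows which entries lie in the same part. So we can pair the two parts for the first tuple with the two parts for the second, in such a way that corresponding entries lie in paired parts. The type of a further point is determined by the part containing it and by its colours with the entries in that part. Applying the claim to each pair of parts, we conclude that $\Omega^\ast$ is $m$-regular.

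It remains to prove intransitivity. An automorphism moving a point of $\Omega_0$ into $\Omega_{p_1}$ would restrict to an isomorphism $\Omega_0\to\Omega_{p_1}$. Consider the image of the set $\{(u,0)\mid u\in T\}$. As colours are preserved, this image has exactly one point $(u,a^u)$ over each vertex $u$, and $a^u_s=a^{u+s}_s$ for all $u\in T$ and $s\in S$. The terms of the double sum below therefore cancel in pairs, and
\[
0=\sum_{u\in T}\sum_{s\in S}a^u_s=\sum_{u\in T}p_1(u)=1,
\]
a contradiction.
\end{proof}

\section{Polytopes}\label{s: polytopes}

\subsection{Realizing the colourings}

We keep the notation of \S\ref{s: colourings}. The result that we need is the following.

\begin{prop}\label{p: embedding}
Let $n_0=hD+r$, so that $n_0\leq 2(m+1)^2$. For each $p$ there is an injective map $\phi$ from $\Omega_p$ to a sphere centred at the origin of $\R^{n_0}$, such that
\[
\langle\phi(x),\phi(y)\rangle=\langle\phi(x'),\phi(y')\rangle
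\quad\Longleftrightarrow\quad c(x,y)=c(x',y').
\]
The inner product attached to a colour is non-zero and does not depend on $p$.
\end{prop}

\begin{proof}
Since $h/2\leq D-1$ and $r=1+\log h\leq h$, we have $n_0\leq(2D-2)(D+1)<2D^2$.

Take an orthonormal basis of $\R^{n_0}$ consisting of vectors $f_1,\dots,f_r$ and a vector $e_{\{u,v\}}$ for each edge $\{u,v\}\in E$. Write $S=\{s_1,\dots,s_D\}$. For $u=(u_1,\dots,u_r)\in T$, define
\[
\phi(u,a)=\sum_{i=1}^r 3^{i/2}(-1)^{u_i}f_i
+\sum_{j=1}^D 3^{(r+j)/2}(-1)^{a_{s_j}}\,e_{\{u,u+s_j\}} .
\]
The edges $\{u,u+s_j\}$ and $\{v,v+s_k\}$ coincide precisely when $j=k$ and $u+v\in\{0,s_j\}$. So, for $x=(u,a)$ and $y=(v,b)$,
\begin{equation}\label{e: inner}
\langle\phi(x),\phi(y)\rangle=\sum_{i=1}^r(-1)^{u_i+v_i}3^i+\sum_{j=1}^D\eta_j3^{r+j},
\end{equation}
where $\eta_j=(-1)^{a_{s_j}+b_{s_j}}$ if $u+v\in\{0,s_j\}$, and $\eta_j=0$ otherwise.

The coefficients in \eqref{e: inner} lie in $\{-1,0,1\}$, and together they carry exactly the same information as $c(x,y)$. An integer has only one expansion in powers of $3$ with such coefficients. Hence the inner product and the colour determine each other. The inner product is non-zero because its first $r$ coefficients are non-zero.

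Finally, $c(x,y)=(0,0)$ if and only if $x=y$. It follows that all the vectors $\phi(x)$ have the same length, and that $\phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: polytope}]
A finite subset of a sphere is the vertex set of its convex hull. On a sphere centred at the origin, distances and inner products determine each other. By Proposition~\ref{p: embedding}, the metric space $\phi(\Omega_0)$ therefore has the same degrees as $\Omega_0$. Part (1) now follows from Proposition~\ref{p: colourings}(1), \eqref{e: hd rd} and \eqref{e: order}.

For part (2), it is enough to show that the dimension can be raised by one without changing the homogeneity degree. Let $V$ be a finite set on a sphere with $\hd(V)=m$. Choose $\gamma$ greater than the diameter of $V$, and let $V'=V\times\{0,\gamma\}$. This set also lies on a sphere, and its affine span has one more dimension.

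The distance between two points of $V'$ shows whether they lie in the same layer, and it determines the distance between their projections to $V$. So two congruent tuples in $V'$ have congruent projections, and their distributions between the layers agree up to an interchange of the layers. Hence $V'$ is $m$-homogeneous. Conversely, an isometry of $V'$ that sends one point of $V\times\{0\}$ into $V\times\{0\}$ preserves that layer. Hence $V'$ is not $(m+1)$-homogeneous.

For part (3), place $\phi(\Omega_0)$ and $\phi(\Omega_{p_1})$ in orthogonal subspaces of $\R^{2n_0}$. Their union lies on a sphere. The inner product $0$ occurs exactly for the pairs with one point in each part, so this union realizes the colouring of $\Omega^\ast$. The result follows from Proposition~\ref{p: colourings}(2) and \eqref{e: order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: metric}]
If a metric space with at most $t$ points has finite homogeneity degree $m\geq 1$, then $2^m<t$ by \eqref{e: hd rd} and Theorem~\ref{t: main}(1). This is the upper bound.

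For the lower bound, let $m=\lfloor\log t-\log\log t\rfloor-2$. Since $t\geq 64$, we have $m\geq 1$. Also $2^{m+2}\leq t/\log t$ and $m+1\leq\log t$. So the polytope in Theorem~\ref{t: polytope}(1) has fewer than $t$ vertices, and its degree is $m>\log t-\log\log t-3$.
\end{proof}

\subsection{The bound in terms of dimension}

We finish with the bound mentioned before Conjecture~\ref{conj: sqrt}. As in \cite{bn} and \cite[Lemma~2.1]{gls}, the idea is to pass to an independent subtuple that determines the other entries.

\begin{lem}\label{l: dimension}
A finite $n$-regular subset $M$ of $\R^n$, with $n\geq 1$, is homogeneous.
\end{lem}

\begin{proof}
Take the barycentre of $M$ as the origin. As $M$ is $1$-regular, the quantity
\[
\sum_{y\in M}\|x-y\|^2=|M|\,\|x\|^2+\sum_{y\in M}\|y\|^2
\]
is the same for all $x\in M$. So $M$ lies on a sphere centred at the origin, and types are described by inner products.

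Let $A=(a_i)$ and $B=(b_i)$ have the same type, and let $y\in M$. Choose $I$ so that $A_I$ is a basis for the linear span of $A$. Then $|I|\leq n$, so there is $y'\in M$ with $\langle y',b_i\rangle=\langle y,a_i\rangle$ for all $i\in I$.

The tuples $A$ and $B$ have the same Gram matrix, so they satisfy the same linear relations. Hence $\langle y',b_i\rangle=\langle y,a_i\rangle$ for every $i$, that is, $\tp(B,y')=\tp(A,y)$. Now Lemma~\ref{l: extension} shows that $M$ is homogeneous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn}
V.~N. Berestovskii and Yu.~G. Nikonorov, \emph{On $m$-point homogeneous polytopes in Euclidean spaces}, arXiv:2206.13096.

\bibitem{cfi}
J.-Y. Cai, M. F\"urer and N. Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{cam80}
P.~J. Cameron, \emph{6-transitive graphs}, J. Combin. Theory Ser. B \textbf{28} (1980), 168--179.

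\bibitem{cam26}
P.~J. Cameron, \emph{Around homogeneity}, arXiv:2602.22181.

\bibitem{dm}
M. Droste and H.~D. Macpherson, \emph{On $k$-homogeneous posets and graphs}, J. Combin. Theory Ser. A \textbf{56} (1991), 1--15.

\bibitem{ep}
S. Evdokimov and I. Ponomarenko, \emph{On highly closed cellular algebras and highly closed isomorphisms}, Electron. J. Combin. \textbf{6} (1999), Research Paper 18.

\bibitem{fp}
P. Frankl and J. Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. \textbf{4} (1983), 21--23.

\bibitem{gls}
N. Gill, B. Lod\`a and P. Spiga, \emph{On the height and relational complexity of a finite permutation group}, Nagoya Math. J. \textbf{246} (2022), 372--411.

\bibitem{hss}
I. Heinrich, T. Schneider and P. Schweitzer, \emph{Classification of finite highly regular vertex-coloured graphs}, arXiv:2012.01058.

\bibitem{krd}
V. Kelsey and C.~M. Roney-Dougal, \emph{On relational complexity and base size of finite primitive groups}, Pacific J. Math. \textbf{318} (2022), 89--108.

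\bibitem{lp}
N. Lebedeva and A. Petrunin, \emph{Metric foundations of geometry}, arXiv:2609.26410.

\end{thebibliography}

\end{document}
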